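# Non-degenerate quadratic algebras, and polynomial identities for Noetherian algebras of graded monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova, Jespers and Okniński proved that the algebra of a non-degenerate monoid of skew type is Noetherian and PI. We show that non-degeneracy alone is enough. The relations need not be square-free, involutive or braided, and the algebra is a finite module over a commutative subalgebra. One-sided non-degeneracy already gives a polynomial identity. We also prove that every right Noetherian algebra defined by homogeneous semigroup relations is PI, with no assumption on its growth.

## 1. Introduction

Throughout, $K$ is a field. A *graded monoid* is a finitely generated monoid $S$ with a homomorphism $|\cdot|\colon S\to(\mathbb N,+)$ such that $|s|=0$ only for $s=1$. We write $S_m$ for the finite set of elements of degree $m$. Ideals and right ideals of monoids may be empty.

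Let $X$ be a set with $n\ge1$ elements, and let $r(x,y)=(\lambda_x(y),\rho_y(x))$ be a map $X^2\to X^2$. Put
$$M(X,r)=\langle X\mid xy=\lambda_x(y)\rho_y(x)\rangle .$$
The map $r$ is *non-degenerate* if all $\lambda_x$ and $\rho_y$ are permutations.

### Known results

For non-degenerate $r$, the algebra $K[M(X,r)]$ is known to be Noetherian and PI in two situations.

* **The map $r$ is involutive.** The square-free case is the main theorem of [GJO]. Jespers, Okniński and Van Campenhout [JOV] removed square-freeness. Jespers and Van Campenhout [JV] then showed that the algebra is a finite module over a commutative subalgebra generated by $N$-th powers.
* **The map $r$ solves the Yang–Baxter equation.** This is due to Gateva-Ivanova and Van den Bergh [GV] for involutive solutions, and to Jespers, Kubat and Van Antwerpen [JKV] for bijective ones. For solutions in which only the $\lambda_x$ are permutations, the algebra is PI and left Noetherian; see Colazzo, Jespers, Kubat and Van Antwerpen [CJKV].

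Gelfand–Kirillov dimension $n$ is known to characterize the involutive solutions among these solutions [JKV, CJKV], and among monoids of skew type with the cyclic condition [CJO]. A characterization of the square-free involutive solutions by the Hilbert series is given in [G].

For an arbitrary monoid with homogeneous relations, [GJO, Theorem 3.1] shows that a right Noetherian $K[S]$ is PI *provided that* $\operatorname{GKdim}K[S]<\infty$. Without this proviso, the general theory of Noetherian graded algebras gives subexponential growth [SZ].

### New results

Let $S$ be a graded monoid generated by $X=S_1$. Following the convention of [GJO], call $S$

* *right non-degenerate* if there are permutations $\lambda_x$ of $X$ with $xy\in\lambda_x(y)S$ for all $x,y\in X$;
* *left non-degenerate* if there are permutations $\rho_y$ of $X$ with $xy\in S\rho_y(x)$ for all $x,y\in X$.

No compatibility between the permutations is required. (In the Yang–Baxter literature the words left and right are interchanged.)

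**Theorem A.** *Let $S$ be right non-degenerate, with $|X|=n\ge 1$.*

1. *$K[S]$ is PI, and $|S_m|\le\binom{m+n-1}{m}$ for all $m$.*
2. *Suppose that $S$ is also left non-degenerate. Then for some $N\ge1$ the monoid $A=\langle s^N:s\in S\rangle$ is commutative and finitely generated, and $S=FA=AF$ for a finite set $F$. In particular, $K[S]$ is left and right Noetherian.*
3. *In the situation of (2), $\operatorname{GKdim}K[S]=n$ if and only if $S=M(X,r)$ for an involutive non-degenerate solution $r$ of the Yang–Baxter equation.*

Thus the main theorem of [GJO], and its strengthening in [JV], hold for every non-degenerate map $r$, bijective or not.

Parts (2) and (3) need both sides. The monoid $\langle x,y\mid yx=x^2\rangle$ is right non-degenerate, with $\lambda_x=(x\ y)$ and $\lambda_y=\mathrm{id}$. With $t=y-x$, its algebra is $K\langle x,t\rangle/(tx)$, which has basis $\{x^it^j\}$. It has GK dimension $2$ but, unlike the algebra of an involutive non-degenerate solution, is not a domain. The right ideals $x^itK[t]$ form an infinite direct sum, and so do the left ideals $K[x]xt^j$.

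The second theorem removes the growth hypothesis from [GJO, Theorem 3.1]. It also allows relations of the form $w=0$.

**Theorem B.** *Let $S$ be any graded monoid.*

1. *Let $I_0$ be an ideal of $S$, possibly empty. If $K[S]/K[I_0]$ is right Noetherian, then it is PI, and hence has finite GK dimension. It is enough to assume the ascending chain condition on the right congruences of $S$ that contain $I_0\times I_0$.*
2. *If $S$ is left cancellative and has the ascending chain condition on right ideals, then $K[S]$ is PI. If moreover $S$ is cancellative, then it embeds in a finitely generated abelian-by-finite group.*

Both theorems follow from one chain condition, introduced in Section 2. The main new step is a compactness argument in Section 3, which derives polynomial growth from that condition.

### Results used

We use standard facts on PI algebras and GK dimension [KL], and the following theorems.

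* **(E1)** [Gr] A finitely generated cancellative monoid of polynomial growth embeds in a finitely generated nilpotent-by-finite group.
* **(E2)** [JO] If a submonoid $S$ of a polycyclic-by-finite group has the ascending chain condition on right ideals, then $S$ has a group of fractions with a normal subgroup $H$ of finite index such that $[H,H]\subseteq S$.
* **(E3)** [L] A right Noetherian connected graded algebra $R$ is finitely presented. (Indeed, $\operatorname{Tor}_1^R(K,K)$ and $\operatorname{Tor}_2^R(K,K)$ are finite dimensional.)
* **(E4)** [Ru, GV] Let $*$ be an operation on a finite set $X$ such that all maps $y\mapsto x*y$ are bijective and $(x*y)*(x*z)=(y*x)*(y*z)$. Then $\langle X\mid x(x*y)=y(y*x)\rangle$ equals $M(X,r)$ for an involutive non-degenerate solution $r$. The algebra of any such solution is a domain of GK dimension $|X|$.

## 2. A chain condition

Let $S$ be a graded monoid. Write $a\le b$ if $b\in aS$; this is a partial order. A *lower set* is the complement of a right ideal.

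A subset of $S$ is *wqo* (well-quasi-ordered) if every infinite sequence in it has terms $a_i\le a_j$ with $i<j$. Every sequence in it then has an ascending subsequence, and each of its subsets has finitely many minimal elements. The monoid $S$ is wqo if and only if it has the ascending chain condition on right ideals.

The *shifts* of a lower set $D$ are the lower sets
$$s^{-1}D=\{t\in S: st\in D\},\qquad s\in S.$$
We have $(st)^{-1}D=t^{-1}(s^{-1}D)$, and $s^{-1}D\neq\emptyset$ if and only if $s\in D$. We abbreviate $(v^m)^{-1}D$ to $v^{-m}D$.

For lower sets, write $E\prec D$ if $E\subsetneq s^{-1}D$ for some $s\in S$. Our condition is:

> **(R)** There is no infinite sequence of lower sets with $D_{i+1}\prec D_i$ for all $i$.

Its left-right dual is denoted by **(L)**. Taking $s=1$ shows that (R) implies that $S$ is wqo.

A submonoid $T$ is *left unitary* if $t,ts\in T$ imply $s\in T$. The stabilizer of a point under a right action of $S$ is an example. The order of such a $T$ is the restriction of the order of $S$. If $T$ is wqo, it is generated by the finitely many minimal elements of $T\setminus\{1\}$, so it is a graded monoid.

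**Lemma 1.**

(a) *Assume (R). For $a,v\in S$ there is $m\ge1$ with $v^ma\in aS$. In particular, any two nonempty right ideals meet. For each lower set $D$ and each $v\in S$ there is $m\ge1$ with $v^{-m}D\subseteq D$.*

(b) *Condition (R) passes to quotients by degree-preserving congruences and to left unitary submonoids.*

(c) *A left cancellative wqo graded monoid satisfies (R).*

The first property in (a) is the "over-jumping property" of [GJO].

*Proof.* (a) Suppose there is no such $m$, and let $E$ be the lower set generated by $\{v^ma:m\ge1\}$. Then $a\notin E$ and $v^{-1}E\supseteq E\cup\{a\}$. So $E\prec E$, contrary to (R).

If $v^ma\in aS$, the same holds for every multiple of $m$. Choose one $m$ that works for all the finitely many generators of the right ideal $I=S\setminus D$. Then $v^mI\subseteq I$, that is, $v^{-m}D\subseteq D$.

(b) For quotients, take preimages of lower sets. For a left unitary submonoid $T$, let $\widehat D$ be the lower set of $S$ generated by a lower set $D$ of $T$. Then $\widehat D\cap T=D$. It follows that $E\subsetneq t^{-1}D$ in $T$ implies $\widehat E\subsetneq t^{-1}\widehat D$ in $S$.

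(c) Suppose $D_{i+1}\subsetneq s_i^{-1}D_i$ for all $i$, and choose $a_i\in s_i^{-1}D_i\setminus D_{i+1}$. There are $i<j$ with $s_1\cdots s_ia_i\le s_1\cdots s_ja_j$. Cancelling gives $a_i\le s_{i+1}\cdots s_ja_j\in D_{i+1}$, a contradiction. ∎

The lower sets form a closed subspace of the compact metrizable space $\{0,1\}^S$, and the maps $D\mapsto s^{-1}D$ are continuous. If $S$ is wqo, then
$$D_i\to D\quad\Longrightarrow\quad D_i\subseteq D\ \text{ for all large } i. \tag{1}$$
Indeed, each of the finitely many generators of $S\setminus D$ eventually lies outside $D_i$.

## 3. Condition (R) forces polynomial growth

Write $v^*=\{v^k:k\ge0\}$.

**Proposition 2.** *Assume (R). Every infinite lower set contains a set $uv^*$ with $v\ne1$.*

*Proof.* Call a lower set *aperiodic* if it contains no such set. Let $\Omega$ be the set of nonempty lower sets without maximal elements. It is closed, because $S$ is finitely generated. If $D\in\Omega$ and $s\in D$, then $s^{-1}D\in\Omega$.

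By König's lemma, every infinite lower set contains an infinite ascending chain, and hence contains a member of $\Omega$. So it suffices to show that $\Omega$ has no aperiodic member.

Call a nonempty closed set $\Lambda\subseteq\Omega$ *unstable* if:

(i) $D\in\Lambda$ and $s\in D$ imply $s^{-1}D\in\Lambda$;

(ii) whenever $D\in\Lambda$ and $v^{-1}D=D$ with $v\neq1$, there is $E\in\Lambda$ with $E\subseteq D$ and $v\notin E$.

For $F\in\Omega$, let $\Lambda(F)$ be the set of limits of sequences $s_i^{-1}F$ with $s_i\in F$ and $|s_i|\to\infty$. It is nonempty and closed, and it satisfies (i).

*Claim: if $F$ is aperiodic, then $\Lambda(F)$ is unstable.* Let $D=\lim s_i^{-1}F$ and $v^{-1}D=D$ with $v\ne1$. By (1) we may assume that $s_i^{-1}F\subseteq D$ for all $i$. Since $F$ is aperiodic, there is a largest $k_i\geq 0$ with $s_iv^{k_i}\in F$. The set $E_i=(s_iv^{k_i})^{-1}F$ omits $v$ and is contained in $v^{-k_i}D=D$. Any subsequential limit $E$ of the $E_i$ is as required in (ii). This proves the claim.

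Suppose that $\Omega$ has an aperiodic member. Then unstable sets exist. The intersection of a chain of unstable sets $\Lambda_\alpha$ is unstable by compactness. For (ii), note that the sets $\{E\in\Lambda_\alpha:E\subseteq D,\ v\notin E\}$ are nested, nonempty and compact.

By Zorn's lemma there is a minimal unstable set $\Lambda$. By (R) there is $F\in\Lambda$ such that no $E\in\Lambda$ satisfies $E\prec F$. We assert that
$$\text{there are no } u\in S,\ v\ne1 \text{ with } uv\in F \text{ and } (uv)^{-1}F\subseteq u^{-1}F. \tag{2}$$
Otherwise both shifts lie in $\Lambda$ by (i), so they are equal by the choice of $F$. Then $D=u^{-1}F$ satisfies $v^{-1}D=D$ and $v\in D$. Now (ii) gives $E\in\Lambda$ with $E\subsetneq D$. Thus $E\prec F$, a contradiction.

By (2) and Lemma 1(a), $F$ is aperiodic. So $\Lambda(F)$ is unstable by the claim. It is contained in $\Lambda$, and therefore equals $\Lambda$. In particular $F\in\Lambda(F)$. By (1) there is $s\in F\setminus\{1\}$ with $s^{-1}F\subseteq F$. This contradicts (2). ∎

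**Proposition 3.** *Assume (R).*

(a) *Every lower set has only finitely many shifts.*

(b) *Every nonempty right ideal contains a nonempty two-sided ideal.*

(c) *$S$ is a finite union of sets $u_0v_1^*u_1\cdots v_k^*u_k$. In particular, $S$ has polynomial growth.*

*Proof.* (a) Given a lower set $D$, let $\Gamma$ consist of those $s$ that have least degree among all $t$ with $t^{-1}D=s^{-1}D$. It is a lower set, because $a^{-1}D=c^{-1}D$ implies $(ab)^{-1}D=(cb)^{-1}D$.

If $D$ has infinitely many shifts, then $\Gamma$ is infinite, so it contains some $uv^*$ with $v\ne1$. The shifts $(uv^k)^{-1}D$ are then pairwise distinct. But by Lemma 1(a), for a suitable $m$ the shifts $(uv^{mk})^{-1}D$, $k\geq0$, form a descending chain. This is impossible in a wqo monoid.

(b) Let $I$ be a nonempty right ideal. The right ideals $\{z:sz\in I\}$, for $s\in S$, are nonempty by Lemma 1(a) and finite in number by (a). Their intersection $\{z:Sz\subseteq I\}$ is therefore nonempty. It is a two-sided ideal contained in $I$.

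(c) Call a set *bounded* if it lies in a finite union of sets of the stated form. If $S$ is not bounded, then by (R) there is an unbounded lower set $D$ such that every $E\prec D$ is bounded.

The set $D$ is infinite. Applying (a) to the prefixes of a sufficiently long element of $D$, we find $uv\in D$ with $v\neq1$ and $u^{-1}D=(uv)^{-1}D$. Call this shift $E$. Then
$$D\subseteq (D\setminus uS)\cup uE,\qquad E\subseteq v^*(E\setminus vS).$$
The second inclusion follows from $v^{-1}E=E$ by induction on degree. Both $D\setminus uS\prec D$ and $E\setminus vS\prec D$, so these two sets are bounded. Hence $D$ is bounded, a contradiction. ∎

## 4. The cancellative quotient

**Proposition 4.** *Let $T$ be a graded monoid satisfying (R). Write $a\sim b$ if $az=bz$ for some $z\in T$.*

(a) *The relation $\sim$ is the least cancellative congruence on $T$.*

(b) *The monoid $\bar T=T/{\sim}$ embeds in a finitely generated abelian-by-finite group.*

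(c) *There is a single $z\in T$ such that $az=bz$ for all pairs $a\sim b$.*

*Proof.* (a) By Proposition 3(b), $a\sim b$ if and only if $az=bz$ for all $z$ in some nonempty two-sided ideal. It follows that $\sim$ is a congruence. It preserves degrees, its quotient is right cancellative, and it is contained in every cancellative congruence. By Lemma 1(b), $\bar T$ satisfies (R).

It remains to prove left cancellation. Suppose $sa=sb$ with $a\ne b$ in $\bar T$. By Proposition 3(b), there is $c$ with $\bar Tc\subseteq a\bar T\cap s\bar T$. Since $s\neq 1$, we have $|c|>0$. Put $h(m)=|\bar T_m|$, and consider left multiplication by $s$ on $\bar T_{m+|c|}$.

Each of the $h(m)$ elements of $\bar T_mc$ has the form $at$, and it has the same image as $bt\ne at$. So at least $h(m)$ elements lie in fibres of size at least two. The image therefore has at most $h(m+|c|)-h(m)/2$ elements.

On the other hand, the image contains $\bar T_msc$, which has $h(m)$ elements. Hence $h(m+|c|)\ge\frac32h(m)$ for all $m$. This contradicts Proposition 3(c).

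(b) By Proposition 3(c), (E1) and (E2), $\bar T$ has a group of fractions with a normal subgroup $H$ of finite index such that $[H,H]\subseteq\bar T$. The monoid $\bar T$ has no nontrivial units, so $H$ is abelian.

(c) The commutative monoid $B=\bar T\cap H$ is left unitary in $\bar T$, so it is finitely generated. Let $F$ consist of the minimal elements of the sets $\bar T\cap gH$. Then $F$ is finite and $\bar T=FB$. So $K[\bar T]$ is right Noetherian, and by (E3) it is finitely presented.

The kernel of $K[T]\to K[\bar T]$ is therefore generated, as a two-sided ideal, by finitely many elements $a_i-b_i$ with $a_i\sim b_i$. Choose a nonempty ideal $J$ of $T$ with $(a_i-b_i)J=0$ for all $i$. Every $z\in J$ annihilates the whole kernel from the right. ∎

## 5. Polynomial identities

For an ideal $I$ of $S$, put $R_I=K[S]/K[I]$.

**Lemma 5.** *Let $I_0$ be an ideal of a graded monoid $S$ such that $S\setminus I_0$ is wqo. Suppose that for each ideal $I$ with $I_0\subseteq I\ne S$ there are elements $u,z\in S$, a submonoid $T$, and a homomorphic image $Z$ of $T$ such that:*

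(i) *$uz\notin I$, and for every $s\in S$ either $usu\in I$ or $su\in T$;*

(ii) *$K[Z]$ is PI, and $uaz=ubz$ in $R_I$ whenever $a,b\in T$ have the same image in $Z$.*

*Then $R_{I_0}$ is PI.*

*Proof.* Suppose not. Choose $I\supseteq I_0$ maximal such that $R=R_I$ is not PI. Take $u,z,T,Z$ for this $I$, and put $e=uz$. Let $f(x_1,\dots,x_d)$ be a multilinear identity of $K[Z]$. For $s_1,\dots,s_d\in S$ we have, in $R$,
$$f(us_1,\dots,us_d)\,e=u\,f(s_1u,\dots,s_du)\,z=0 .$$
Indeed, if some $us_iu$ lies in $I$, then every monomial vanishes. Otherwise all $s_iu$ lie in $T$, and (ii) applies. Thus the right ideal $eR\subseteq uR$ satisfies the identity $f(x_1,\dots,x_d)x_{d+1}$.

Since $S\setminus I$ is wqo, $ReR=r_1eR+\dots+r_keR$ for some $r_i\in S$. Let $\mathbf r$ be the row $(r_1,\dots,r_k)$. A matrix algebra over a PI algebra is PI, so $M_k(eR)$ has a multilinear identity $g(x_1,\dots,x_l)$.

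Any $c_1,\dots,c_{l+1}\in ReR$ can be written as $c_j=\mathbf r\mathbf b_j$, where the $\mathbf b_j$ are columns over $eR$. Then
$$g(c_1,\dots,c_l)\,c_{l+1}=\mathbf r\,g(\mathbf b_1\mathbf r,\dots,\mathbf b_l\mathbf r)\,\mathbf b_{l+1}=0 .$$
So $ReR$ is PI. Also $R/ReR=R_{I\cup SeS}$ is PI, by the maximality of $I$. Substituting an identity of $R/ReR$ into an identity of $ReR$ shows that $R$ is PI, a contradiction. ∎

**Theorem 6.** *If a graded monoid $S$ satisfies (R), then $K[S]$ is PI.*

*Proof.* We apply Lemma 5 with $I_0=\emptyset$. Given an ideal $I\ne S$, put $D=S\setminus I$. Choose $u\in D$ such that $E=u^{-1}D$ is minimal under inclusion, and let $T=\{t:t^{-1}E=E\}$. This is a left unitary submonoid contained in $E$, and it satisfies (R).

Since $I$ is a two-sided ideal, $(su)^{-1}E=(usu)^{-1}D\subseteq u^{-1}D=E$ for every $s$. By minimality, either $usu\in I$ or $su\in T$.

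Take $Z=\bar T$ and $z\in T$ from Proposition 4. Then $uz\notin I$ because $z\in E$. The algebra $K[Z]$ is PI because $Z$ lies in an abelian-by-finite group. So (i) and (ii) hold. ∎

**Proof of Theorem B.** Part (2) follows from Lemma 1(c), Theorem 6 and Proposition 4.

For (1) we may assume that $S\ne\{1\}$. A right congruence $\theta\supseteq I_0\times I_0$ is determined by the right ideal of $R_{I_0}$ spanned by the elements $a-b$ with $(a,b)\in\theta$. So the Noetherian hypothesis implies the stated chain condition. Applied to Rees right congruences, that condition shows that $S\setminus I_0$ is wqo.

Let $I$ be an ideal with $I_0\subseteq I\ne S$. For $w\in S$ define the right congruence
$$\theta_w=\{(a,b)\in S\times S: wa=wb\text{ in }R_I\}.$$
It contains $I_0\times I_0$. By the grading, it is the universal relation if and only if $w\in I$.

Choose $u\notin I$ such that $\theta_u$ is maximal among the $\theta_w$ with $w\notin I$. Put $T=\{t:\theta_{ut}=\theta_u\}$. Thus $t\in T$ means that
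$$(ta,tb)\in\theta_u\iff(a,b)\in\theta_u\qquad\text{for all }a,b\in S. \tag{3}$$
So $T$ is a left unitary submonoid, and $uT\cap I=\emptyset$. In particular $T\subseteq S\setminus I_0$, and $T$ is a wqo graded monoid.

By (3), $\theta_u$ restricts to a two-sided congruence on $T$ whose quotient $Z$ is left cancellative. This congruence preserves degrees, because $uT\cap I=\emptyset$. By part (2), $K[Z]$ is PI.

Finally, $\theta_{usu}\supseteq\theta_u$ for every $s$. By maximality, either $usu\in I$ or $su\in T$. So Lemma 5 applies with $z=1$. The assertion on growth follows because finitely generated PI algebras have finite GK dimension [KL]. ∎

## 6. Commuting powers

**Theorem 7.** *Let $S$ be a graded monoid satisfying (R) and (L). Then for some $N\geq1$ the monoid $A=\langle s^N:s\in S\rangle$ is commutative and finitely generated, and $S=FA=AF$ with $F$ finite. In particular, $K[S]$ is left and right Noetherian.*

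For cancellative $S$, the hypothesis is also necessary for $K[S]$ to be left and right Noetherian, by Lemma 1(c).

*Proof.* **Step 1: finite quotients.** For a lower set $D$, let $M(D)$ be the monoid of maps $E\mapsto s^{-1}E$ on the set of shifts of $D$. By Proposition 3(a), it is a finite homomorphic image of $S$. Whether $s\in D$ depends only on the image of $s$ in $M(D)$.

The idempotents of $M(D)$ commute. Indeed, for idempotents $e,f$, Lemma 1(a) and its dual give $ef\in fM(D)$ and $fe\in M(D)f$. Hence $ef=fef=fe$.

**Step 2: for each lower set $E$, the stabilizer $T=\{t:t^{-1}E=E\}$ satisfies (R) and (L).** It is left unitary. By Lemma 1(b) and its dual, it suffices to show that $t,st\in T$ imply $s\in T$.

Put $E'=s^{-1}E$. For every $k\ge1$ we have $t^{-k}E'=E$ and $(ts)^{-k}E=E'$. Lemma 1(a) now gives $E\subseteq E'$ and $E'\subseteq E$.

**Step 3: if a graded monoid $T$ satisfies (R) and (L), there are $z\in T$ and $m\ge1$ such that, for $p,q\in T$,**
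$$pq\in zT\quad\Longrightarrow\quad p^mq^m=q^mp^m. \tag{4}$$
The least cancellative congruence $\sim$ is a self-dual notion. So the dual of Proposition 4 gives $y\in T$ with $ya=yb$ for all $a\sim b$. Equivalent elements of $yT$ are then equal, because $ya\sim yb$ implies $a\sim b$.

Choose a nonempty ideal $J\subseteq yT$ and an element $z\in J$. Choose $m$ so that all $m$-th powers commute in $\bar T$ and are idempotent in $M(T\setminus J)$.

If $pq\in zT$, then $p^mq^m\in J$. By Step 1 applied to $T$, also $q^mp^m\in J$. These two elements are equivalent, so they are equal.

**Step 4: a uniform exponent.** Suppose there is no $N$ for which all $N$-th powers in $S$ commute. For each $i$, choose $s_i,t_i$ whose $(i!)^2$-th powers do not commute. Put $p_i=s_i^{i!}$ and $q_i=t_i^{i!}$.

Restrict $i$ to an infinite set of indices along which the lower sets $\{a:a\le p_iq_i\}$ converge, say to $D$. By (1), $p_iq_i\in D$ for large $i$. Restricting further, we may assume that the images of $p_i$ and $q_i$ in $M(D)$ are idempotents independent of $i$.

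Then $E=(p_iq_i)^{-1}D$ is nonempty and independent of $i$. By Step 1, both $p_i$ and $q_i$ lie in the stabilizer $T$ of $E$. In particular $E=(p_iq_i)^{-k}D$ for all $k\ge1$, so $E\subseteq D$ by Lemma 1(a). Thus $T\subseteq E\subseteq D$.

By Step 2 we may choose $z$ and $m$ as in (4) for this $T$. Since $z\in D$, we have $z\le p_iq_i$ for large $i$. As $T$ is left unitary, $p_iq_i\in zT$. So $p_i^m$ and $q_i^m$ commute. For $i\ge m$ this contradicts the choice of $s_i$ and $t_i$. Hence $A$ is commutative for some $N$.

**Step 5: finiteness.** Call a subset of $S$ *small* if it lies in some $FB$, with $F$ finite and $B$ a finitely generated submonoid of $A$. Finite unions and left translates of small sets are small.

If $Y\subseteq FB$ is small, then so is $v^*Y$. Indeed, for $f\in F$, Lemma 1(a) gives $v^mf=ft$ for some $m\geq1$ and $t\in S$, and then
$$v^*fB\subseteq\bigcup_{0\le j<mN}v^jf\,\langle t^N,B\rangle .$$

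By Proposition 3(c), $S$ is small. Combining this with its dual and enlarging $F$ and $B$, we get $S=FB=BF$. So $K[S]$ is a Noetherian $K[B]$-module on both sides. Its submodule $K[A]$ is finitely generated, and hence $A$ is a finitely generated monoid. ∎

## 7. Non-degenerate monoids

Let $S$ be right non-degenerate, with $X=S_1$ and $|X|=n$. We show that $S$ satisfies (R). The extension of $\lambda_x$ to words, the ideals $I_i$, and Lemma 8 adapt constructions from [GJO, Section 4].

Choose $\mu(x,y)\in X$ with $xy=\lambda_x(y)\mu(x,y)$. Extend $\lambda_x$ to words by
$$\lambda_x(yw)=\lambda_x(y)\,\lambda_{\mu(x,y)}(w).$$
By induction on $k$, $\lambda_x$ permutes the words of length $k$, and $xw\in\lambda_x(w)S$. For a word $s=x_1\cdots x_l$, the permutation $\lambda_s=\lambda_{x_1}\cdots\lambda_{x_l}$ therefore satisfies $sw\in\lambda_s(w)S$.

For a lower set $D$, let $c_k(D)$ be the number of *words* of length $k$ that represent elements of $D$. If $sw\in D$, then $\lambda_s(w)\in D$. Hence
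$$c_k(s^{-1}D)\le c_k(D). \tag{5}$$

Put $L(a)=\{x\in X:x\le a\}$ and $I_i=\{a:|L(a)|\ge i\}$. Each $I_i$ is an ideal, because $L(ab)\supseteq L(a)$ and $L(xa)\supseteq\lambda_x(L(a))$. We set $I_i^0=S$. For $Y\subseteq X$, the set $D_Y=\{a:L(a)\subseteq Y\}$ is a lower set with $c_1(D_Y)=|Y|$.

**Lemma 8.** *Let $D$ be a lower set with $c_1(D)\le i$. If $a,b\in D$ and $a\in I_i^{|b|}$, then $b\le a$.*

*Proof.* We use induction on $k=|b|$, the case $k=0$ being trivial. Write $b=xb'$ with $x\in X$, and $a=a_1a_2$ with $a_1\in I_i$ and $a_2\in I_i^{k-1}$.

We have $L(a_1)\subseteq D\cap X$, and equality holds by counting. So $x\le a_1$, and $a=xa'$ with $a'\in I_i^{k-1}$. By (5), the induction hypothesis applies to $a',b'\in x^{-1}D$. ∎

**Proposition 9.** *A right non-degenerate monoid satisfies (R).*

*Proof.* We first show by induction that $P_i=S\setminus I_i$ is wqo. Here $P_1=\{1\}$ and $P_{n+1}=S$.

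Assume that $P_i$ is wqo. We claim that the set $G_i$ of minimal elements of $I_i$ is finite. Otherwise it contains infinitely many distinct elements $p_jx$, with $x\in X$ fixed and $p_1\le p_2\le\cdots$ in $P_i$. Write $p_{j+1}=p_jw_j$ with words $w_j$. Since $\operatorname{Sym}(X)$ is finite, there are $j<l$ such that $\lambda_{w_j\cdots w_{l-1}}$ is the identity on $X$. Then $p_jx\le p_lx$, a contradiction.

Successively removing left factors that lie in $G_i$ gives
$$S\setminus I_i^k\subseteq\bigcup_{0\le j<k}G_i^{\,j}P_i, \tag{6}$$
where $G_i^{\,0}=\{1\}$. The right side is a finite union of left translates of $P_i$. So $S\setminus I_i^k$ is wqo for every $k$.

Now let $(a_j)$ be a sequence in $P_{i+1}$. Passing to a subsequence, we may assume that it lies in one $D_Y$ with $|Y|\le i$. Put $k=|a_1|$. If $a_j\in I_i^k$ for some $j>1$, then $a_1\le a_j$ by Lemma 8. Otherwise $a_2,a_3,\dots$ lie in the wqo set $S\setminus I_i^k$. So $P_{i+1}$ is wqo. This proves that $S$ is wqo.

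Finally, suppose that $D_{j+1}\prec D_j$ for all $j$. By (5), $c_k(D_{j+1})\le c_k(D_j)$ for all $k$. For each $j$, the inequality is strict for some $k$.

Let $D$ be the limit of a subsequence of $(D_j)$. Then $c_k(D)=\min_jc_k(D_j)$ for every $k$. By (1), $D_j\subseteq D$ for some $j$. For this $j$ we get $c_k(D_j)\le c_k(D)\le c_k(D_{j+1})$ for all $k$, a contradiction. ∎

**Proof of Theorem A(1) and (2).** Proposition 9 and its dual, together with Theorems 6 and 7, give everything except the bound on $|S_m|$.

Let $h(i,m)$ be the maximum of $|D\cap S_m|$ over all lower sets with $c_1(D)\le i$. Then $h(i,0)=1$, and $h(0,m)=0$ for $m>0$. For $x\in D\cap X$ we have $D=(D\setminus xS)\cup x(x^{-1}D)$. By (5),
$$h(i,m)\le h(i-1,m)+h(i,m-1)\qquad(i,m\ge1).$$
Therefore
$$h(i,m)\le\binom{m+i-1}{m}\qquad(i\ge1). \tag{7}$$
Taking $D=S$ and $i=n$ gives the bound. ∎

## 8. Maximal growth forces the Yang–Baxter equation

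**Proof of Theorem A(3).** The "if" part is contained in (E4). For the converse, assume that $\operatorname{GKdim}K[S]=n$. The case $n=1$ is trivial, so let $n\ge2$.

For $Y\subseteq S$, put
$$\gamma(Y)=\limsup_{m\to\infty}\frac{\log\bigl(1+|\{a\in Y:|a|\le m\}|\bigr)}{\log m}.$$
By (7), $\gamma(D)\le c_1(D)$ for every lower set $D$. The set $P_i$ is the union of the $D_Y$ with $|Y|<i$. So (6) gives $\gamma(S\setminus I_i^k)\le i-1$ for all $i\geq1$ and all $k$.

We claim that
$$\text{if } z\in X \text{ and } s\notin zS, \text{ then at most one } w\in X \text{ satisfies } sw\in zS. \tag{8}$$
Put $D=S\setminus zS$, so that $c_1(D)=n-1$. Since $S=z^*D$, we have $\gamma(D)\ge n-1$. By Lemma 8, $D\setminus sS\subseteq S\setminus I_{n-1}^{|s|}$, and so $\gamma(D\setminus sS)\le n-2$. It follows that $c_1(s^{-1}D)\ge\gamma(s^{-1}D)\ge n-1$. This is (8).

Define $x*y=\lambda_x^{-1}(y)$, so that $x(x*y)\in yS$. By (8), for $x,z,w\in X$ with $z\ne x$,
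$$xw\in zS\iff w=x*z .$$
This determines all equalities in degree two:

* The element $x(x*x)$ is represented by only one word.
* For $x\neq y$, the element $x(x*y)$ is represented by exactly the two words $x(x*y)$ and $y(y*x)$.

Fix $x\ne y$. Put $u=x*y$, $v=y*x$ and $s=xu=yv$. Consider the permutations of $X$ given by
$$\alpha(z)=u*(x*z),\qquad\beta(z)=v*(y*z).$$
Both $s\alpha(z)$ and $s\beta(z)$ lie in $zS$. For $z\notin\{x,y\}$ we have $s\notin zS$, so $\alpha(z)=\beta(z)$ by (8).

Suppose that $\alpha\ne\beta$. Then $\alpha(y)=\beta(x)$, that is, $u*u=v*v$. Call this generator $t$. Each of $ut$ and $vt$ is represented by only one word. Left non-degeneracy gives $\rho_t(u)=t=\rho_t(v)$, so $u=v$. Now both words representing $s$ end in $u$, and so $\rho_u(x)=u=\rho_u(y)$. This contradicts $x\ne y$.

Hence $\alpha=\beta$, and $*$ satisfies the identity in (E4). So $S$ is a homomorphic image of $M(X,r)$ for an involutive non-degenerate solution $r$, and $K[M(X,r)]$ is a domain of GK dimension $n$. A proper quotient of this domain has GK dimension at most $n-1$ [KL, Proposition 3.15]. Therefore $S=M(X,r)$. ∎
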